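\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
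\DeclareMathOperator*{\res}{res}

\title{A residue formula for equations of Hilbert modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elkies and Kumar found equations over $\Q$ for Hilbert modular surfaces $Y_{-}(D)$ by identifying the Humbert surface with a moduli space of K3 surfaces and then determining a double cover of it. We give a short proof of the identification. We then show that the double cover, with its twist over $\Q$, is $z^2=D\disc q$, where the binary quadratic form $q$ is a sum of residues read off from any universal family of elliptic K3 surfaces. One argument covers every fundamental discriminant. It needs no neighbor steps, no analysis of branch curves and no point counts.
\end{abstract}

\maketitle

\section{Introduction}

Let $D>1$ be a fundamental discriminant and $\sO_D$ the ring of integers of $\Q(\sqrt D)$. Principally polarized abelian surfaces with a self-adjoint action of $\sO_D$ have a coarse moduli space over $\Q$. Since we seek only birational models, we do not compactify it, and we denote it by $Y_{-}(D)$. Forgetting the action maps it with degree two onto the Humbert surface $\sH_D\subset\A_2$.

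Elkies and Kumar \cite{EK} presented $Y_{-}(D)$ as a double plane for the thirty such $D$ below $100$. Their general theorem \cite[Theorem 9]{EK} says that the moduli space of K3 surfaces polarized by a certain lattice $L_D$ maps birationally onto $\sH_D$. For each $D$ they write down a universal family of elliptic K3 surfaces over $\Q(r,s)$, and pass from it to an equation in three further steps. They reach a fibration with $\II^*$ and $\III^*$ fibers by a chain of neighbor steps. They list the possible branch curves, using Hausmann's work on fixed curves. They then select the branch curves and the twist by counting points on curves of genus $2$ over finite fields, which relies on the good reduction of $Y_{-}(D)$ and on Tate's theorem on endomorphisms. The same procedure is followed in \cite{Kum2}.

We reprove the general theorem (Theorem \ref{humbert}), and replace those three steps by the single formula
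\[
z^2=D\disc q
\]
of Theorem \ref{main}. The idea is as follows. The Humbert surface carries two foliations, one from each factor of the product of upper half planes. They are the null directions of a quadratic form $q$, the square of the derivative of the period. This form is the same for an abelian surface and for its K3 surface, and on the K3 surface it is a sum of residues. The two null directions are exchanged by conjugating the action of $\sO_D$, and also by conjugating the number $\sqrt D$. This accounts for the factor $D$.

Several ingredients have earlier sources. Our proof of Theorem \ref{humbert} follows the plan of \cite{EK}; the gain comes from coordinates in which an isometry that they construct by cases is given by one formula. The conformal structure of a Hilbert modular surface was studied by Kobayashi and Naruki \cite{KN} and by Sasaki and Yoshida \cite{SY}. Shepherd-Barron \cite{SB} showed that the ramification points of the classifying map of a general elliptic surface give an orthogonal basis of its primitive $(1,1)$-cohomology. Proposition \ref{yukawa} is an explicit version of this for K3 surfaces with arbitrary singular fibers. Kumar and Mukamel \cite{KM} locate eigenforms by means of the tangent plane of $\sH_D$. The Galois action on the two eigenlines, which we use at the end of the proof of Theorem \ref{main}, appears in an argument of Poonen given by Cowan, Frengley and Martin \cite[Proposition 3.1]{CFM}.

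Both theorems are proved for all $D$, using no result of \cite{EK}. We do not, however, redo all of their computations. The thirty families over $\Q(r,s)$ remain the input to the formula, and we supply a family of our own only for $D=5$. We expand the formula for $D=5,8,12,24$ and recover the published equations. For the other twenty-six families it gives the double plane in closed form, but we have not multiplied it out to compare it with the printed polynomial. We do not treat the Igusa-Clebsch invariants or the Picard numbers computed in \cite{EK}.

Section \ref{moduli} fixes notation and states the results we quote. Section \ref{hum} identifies the Humbert surface. Section \ref{method} derives the equation of the double cover from a residue formula, which is proved in Section \ref{residues}. The remaining sections work out the examples.

\section{Abelian surfaces and lattice polarized K3 surfaces}\label{moduli}

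\subsection{Real multiplication}

Let $(A,\theta)$ be a principally polarized complex abelian surface. The polarization identifies $\NS(A)$ with the group of self-adjoint endomorphisms of $A$, and a class $\eta$ acts on $\Lie A$ with characteristic polynomial $T^2-(\eta\cdot\theta)T+\eta^2/2$ \cite[\S5.2]{BL}. Giving the action of $(D+\sqrt D)/2$ therefore amounts to giving $\eta\in\NS(A)$ with
\begin{equation}\label{eta}
\eta\cdot\theta=D,\qquad \eta^2=(D^2-D)/2 .
\end{equation}

Every surface with such an action is isomorphic to some
\[
A_\zeta=\C^2/(\sO_D\,\zeta+\sO_D^*),\qquad \zeta=(\zeta_1,\zeta_2),\quad \operatorname{Im}\zeta_i>0,
\]
where $\sO_D^*$ is the inverse different, and $\End(A_\zeta)=\sO_D$ for very general $\zeta$ \cite[Chapter IX]{vdG}. The element $\sqrt D\in\sO_D$ acts on the coordinate axes $\ell_1,\ell_2$ of $\C^2$ by $\sqrt D$ and $-\sqrt D$. As $\zeta$ ranges over a contractible space, we identify all the groups $H^2(A_\zeta,\Z)$ with one lattice $H\cong U^3$, where $U$ is the hyperbolic plane. Then $\theta$ and $\eta$ are fixed vectors of $H$. Their span is primitive, because $D$ is fundamental.

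\subsection{K3 surfaces}

In the K3 lattice $\Lambda=E_8(-1)^2\oplus H$, put
\[
L=E_8(-1)^2\oplus\Z\theta\;\cong\; U\oplus E_8(-1)\oplus E_7(-1),
\qquad
L_D=E_8(-1)^2\oplus(\Z\theta+\Z\eta).
\]
For $N=L$ or $L_D$, the moduli space of $N$-polarized K3 surfaces is $\sF_N=\Gamma_N\backslash\Omega_N$ \cite{Do}. Here $\Gamma_N$ is the group of isometries of $\Lambda$ fixing $N$ pointwise, and
\[
\Omega_N=\{\omega\in\Proj(N^\perp\otimes\C) : \omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]
Our choice of embedding loses nothing, by \cite[Theorem 1.14.4]{Ni}. In these coordinates $\Gamma_L$ is the stabilizer of $\theta$ in $O(H)$, and $\Gamma_{L_D}$ is the stabilizer of both $\theta$ and $\eta$.

We quote two facts about $\sF_L$. Neither involves real multiplication.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[\S1]{GN}, \cite[Appendix]{GL})} There is an isomorphism $\phi:\sF_L\to\A_2$. It sends $\omega$ to the surface $A$ which admits an isometry $H^2(A,\Z)\to H$ taking the polarization to $\theta$ and $H^{2,0}(A)$ to $\omega$.
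\item \textup{(\cite{Kum1})} The K3 surface
\begin{equation}\label{kumar}
y^2=x^3-t^3\Big(\frac{I_4}{12}t+1\Big)x+t^5\Big(\frac{I_{10}}{4}t^2+\frac{I_2I_4-3I_6}{108}t+\frac{I_2}{24}\Big),
\end{equation}
polarized by its zero section and its $\II^*$ and $\III^*$ fibers, is sent by $\phi$ to the Jacobian of the curve with Igusa-Clebsch invariants $(I_2:I_4:I_6:I_{10})$.
\end{enumerate}
\end{theorem}

Kumar states (2) as a Shioda-Inose structure, which gives a Hodge isometry of transcendental lattices. This yields our statement at very general points, and hence everywhere by continuity.

\section{Humbert surfaces}\label{hum}

\begin{theorem}[Elkies--Kumar]\label{humbert}
The composition of the natural map $\sF_{L_D}\to\sF_L$ with $\phi$ is a birational morphism from $\sF_{L_D}$ onto $\sH_D$.
\end{theorem}

\begin{proof}
The map is algebraic by Borel's extension theorem \cite{Bo}. If $\omega\in\Omega_{L_D}$, then $\eta$ is a divisor class on $\phi(\omega)$ satisfying \eqref{eta}, so $\phi(\omega)\in\sH_D$. Conversely, the period of every $A_\zeta$ lies in $\Omega_{L_D}$. So the image is $\sH_D$.

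Let $\omega\in\Omega_{L_D}$ be very general, so that $\omega^\perp\cap H=\Z\theta+\Z\eta$. Suppose that $\gamma\in\Gamma_L$ and $\gamma\omega\in\Omega_{L_D}$. Then $\gamma^{-1}\eta$ lies in $\Z\theta+\Z\eta$ and satisfies \eqref{eta}, so it equals $\eta$ or $D\theta-\eta$. The isometry
\[
\epsilon(x)=(x\cdot\theta)\,\theta-x
\]
of $H$ exchanges these two vectors, fixes $\theta$, and fixes every point of $\Omega_L$. Thus one of $\gamma$ and $\gamma\epsilon$ lies in $\Gamma_{L_D}$, and it carries $\omega$ to $\gamma\omega$. The fiber through a very general point of $\sF_{L_D}$ is therefore a single point, and the map is birational.
\end{proof}

\section{The equation of the double cover}\label{method}

Let $S$ be a geometrically irreducible surface over $\Q$, with function field $k$, and let $r,s$ be a transcendence basis of $k$. By a \emph{universal family} for $D$ we mean an elliptic K3 surface over $k$,
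\[
X:\quad y^2=x^3+a_4(t)\,x+a_6(t),\qquad \deg a_i\le 2i,
\]
together with an $L_D$-polarization by Galois-invariant classes, such that the classifying map $S_\C\dashrightarrow\sF_{L_D}$ is birational. In particular $\NS(X_{\bar k})=L_D$. We require that the invariant $j$ of the fibers depend on $t$. There are then at most three fibers of type $\I_0^*$, each defined over $k$, and we choose $t$ so that they lie over points of $\{0,1,\infty\}$. Step 1 of \cite{EK} consists in writing down such a family with $k=\Q(r,s)$.

Put $\Delta=4a_4^3+27a_6^2$, so that $j=1728\cdot 4a_4^3/\Delta$, and consider the $1$-form
\begin{equation}\label{kappa}
\kappa=\frac{3a_6\,da_4-2a_4\,da_6}{\Delta}=\frac{1}{27}\,\frac{a_4}{a_6}\,\frac{dj}{j}
=\kappa_t\,dt+\kappa_r\,dr+\kappa_s\,ds .
\end{equation}
Define a quadratic form on the tangent spaces of $S$ by
\begin{equation}\label{q}
q=\sum_{p}\,\res_{t=p}\ \frac{(\kappa_r\,dr+\kappa_s\,ds)^2}{\kappa_t}\,dt
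=q_{11}\,dr^2+2q_{12}\,dr\,ds+q_{22}\,ds^2,
\end{equation}
where $p$ runs over the points of $\Proj^1(\bar k)$ with $j(p)\neq0,1728,\infty$. Call such a point \emph{special} if $j$ ramifies there, or if the fiber over it is singular, necessarily of type $\I_0^*$. Only special points contribute to \eqref{q}. The sum is Galois-invariant, so $\disc q=q_{12}^2-q_{11}q_{22}$ lies in $k$.

\begin{theorem}\label{main}
For any universal family for $D$, the surface $S$ is birational over $\Q$ to $\sH_D$, the form $q$ is nondegenerate, and $Y_{-}(D)$ is birational over $\Q$ to the double cover
\[
z^2=D\disc q
\]
of $S$.
\end{theorem}

We begin with the first assertion.

\begin{lemma}\label{overQ}
The birational map $S_\C\dashrightarrow\sH_D$ given by Theorem \ref{humbert} is defined over $\Q$.
\end{lemma}

\begin{proof}
We may change the polarization by $\pm1$ and by reflections in $(-2)$-classes without changing the map. So we may assume that $U\subset L$ is spanned by the fiber and a section of a second elliptic fibration \cite[\S3]{PS}. The root lattice of this fibration contains $E_8\oplus E_7$ and has rank at most $16$. It is neither $E_8^2$ nor $E_8\oplus E_7\oplus A_1$, since $D\neq1,4$. So the reducible fibers have types $\II^*$ and $\III^*$.

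A smooth rational curve on $X_{\bar k}$ is the only effective divisor in its class. The section and these two fibers are therefore defined over $k$, and $X$ has an equation
\[
y^2=x^3+t^3(a't+a)x+t^5(b''t^2+b't+b)
\]
over $k$ with $ab''\ne0$. Replacing $(t,x,y)$ by $(-at,a^2x,a^3y)$ puts it in the form \eqref{kumar}. By Theorem \ref{quoted}(2), the Igusa-Clebsch invariants of the image lie in $k$.
\end{proof}

Note that the second fibration never has to be computed. Next, let $\omega=dt\wedge dx/y$. Locally on a dense open subset of $S(\C)$, its cohomology class is a holomorphic function $[\omega]$ with values in $\Lambda\otimes\C$.

\begin{proposition}\label{yukawa}
There is a constant $c\ne0$ such that $\partial[\omega]\cdot\partial[\omega]=c\,q(\partial)$ for every tangent vector $\partial$ at a general point of $S(\C)$.
\end{proposition}

We prove this in the next section, and first deduce the theorem.

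\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{overQ} we have $k=\Q(\sH_D)$. Embed $k$ in $\C$ by means of a very general point of $\sH_D$, and let $A=A_\zeta$ be the abelian surface there. Since $\End(A)=\sO_D$, we have $\Aut(A,\theta)=\{\pm1\}$, and $A$ has exactly two actions of $\sO_D$, which are not isomorphic. So $\Q(Y_{-}(D))=k(\sqrt\lambda)$ for some $\lambda\in k^\times$. We must show that $D\lambda\disc q$ is a square in $k$.

We first find the null lines of $q$. Use $\zeta_1,\zeta_2$ as local coordinates on $S$. The two coordinate differentials of $\C^2$ have classes $\zeta_1\alpha_1+\beta_1$ and $\zeta_2\alpha_2+\beta_2$ on $A_\zeta$, for a constant basis $\alpha_1,\beta_1,\alpha_2,\beta_2$ of $H^1(A_\zeta,\R)$. By Theorem \ref{quoted}(1), for a suitable marking $[\omega]$ is a nowhere zero function times
\[
\varpi=(\zeta_1\alpha_1+\beta_1)\wedge(\zeta_2\alpha_2+\beta_2).
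\]
Since $\varpi^2=\varpi\cdot d\varpi=0$, Proposition \ref{yukawa} shows that $q$ is a nonzero multiple of
\[
d\varpi\cdot d\varpi=2\,(\alpha_1\wedge\beta_2\wedge\beta_1\wedge\alpha_2)\,d\zeta_1\,d\zeta_2 .
\]
So $q$ is nondegenerate, with null lines spanned by $\partial/\partial\zeta_1$ and $\partial/\partial\zeta_2$. As $\Aut(A,\theta)=\{\pm1\}$, the Kodaira-Spencer map identifies the tangent space of $\A_2$ at $A$ with $\Sym^2\Lie A$. Varying $\zeta_i$ leaves the class of the other coordinate differential fixed, so the null lines become $\ell_1^{\otimes2}$ and $\ell_2^{\otimes2}$.

Now let $\gamma\in\Aut(\C/k)$. Because $q$ has coefficients in $k$, the automorphism $\gamma$ exchanges the null lines exactly when it negates $\sqrt{\disc q}$.

On the other hand, $\gamma$ fixes the moduli point of $(A,\theta)$. An isomorphism $(A,\theta)^\gamma\cong(A,\theta)$ gives a $\gamma$-semilinear bijection $\tilde\gamma$ of $\Lie A$. The Kodaira-Spencer map is algebraic, so $\Sym^2\tilde\gamma$ is the action of $\gamma$ on the tangent space. Let $J$ be the action of $\sqrt D\in\sO_D$ on $\Lie A$. Then $J\tilde\gamma=\pm\tilde\gamma J$, with the plus sign exactly when $\gamma$ fixes the corresponding point of $Y_{-}(D)$, that is, when it fixes $\sqrt\lambda$. For $v\in\ell_1$ we obtain
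\[
J\tilde\gamma v=\frac{\gamma(\sqrt\lambda)}{\sqrt\lambda}\,\gamma(\sqrt D)\;\tilde\gamma v .
\]
Hence $\gamma$ exchanges the null lines exactly when it negates $\sqrt{D\lambda}$.

It follows that $\sqrt{D\lambda\disc q}$ is fixed by $\Aut(\C/k)$, and so lies in $k$.
\end{proof}

\begin{remark}
The polarization was used only to know that $X$ has the periods of the abelian surfaces parametrized by a birational map $S\dashrightarrow\sH_D$ over $\Q$. So for every $D$ the formula also applies to the restriction of \eqref{kumar} to $\sH_D$, with the invariants represented by elements of $\Q(\sH_D)$. Thus any equation for the Humbert surface in the Igusa-Clebsch invariants gives one for $Y_{-}(D)$, whether or not $\sH_D$ is rational.
\end{remark}

When there are only two special points, no derivatives in $r$ and $s$ are needed.

\begin{corollary}\label{two}
Suppose that a universal family has a singular fiber at $t=\infty$ and no fiber of type $\I_0^*$. Suppose also that $\kappa_t=w/v$ with $v,w\in k[t]$, where $w$ is a quadratic with distinct roots $p_1,p_2$. Then $Y_{-}(D)$ is birational over $\Q$ to
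\[
z^2=D\,v(p_1)\,v(p_2).
\]
If $v$ has even degree, the right side may be replaced by $D$ times the resultant $\Res_t(w,v)$.
\end{corollary}

\begin{proof}
Scaling $v$ by an element of $k^\times$ changes the right side by a square, so we may take $w$ monic. Every special point is a root of $w$ and a simple zero of $\kappa_t$, so it contributes a form of rank at most one to $q$. Since $q$ has rank two, both roots are special. With $m_i=\kappa_r(p_i)\,dr+\kappa_s(p_i)\,ds$ we get
\[
q=\frac{v(p_1)\,m_1^2-v(p_2)\,m_2^2}{p_1-p_2},\qquad
\disc q=v(p_1)\,v(p_2)\left(\frac{\det(m_1,m_2)}{p_1-p_2}\right)^2 .
\]
The last fraction is symmetric in $p_1,p_2$, so it lies in $k$.
\end{proof}

\section{Residue formula}\label{residues}

We now prove Proposition \ref{yukawa}. Shrink $S$ so that the zeros of $a_4,a_6,\Delta$ on $\Proj^1$ and the ramification points of $j$ keep their multiplicities and do not collide. Restrict the family to a holomorphic arc with parameter $b$, tangent to $\partial$ at $b=0$. Write $\pi:X_b\to\Proj^1$ for its members, $\partial$ for $\partial/\partial b$, and a prime for $\partial/\partial t$. Near $t=\infty$ we use the coordinates $(1/t,\,x/t^4,\,y/t^6)$. This changes $\omega$ only by a sign and leaves the differential in \eqref{q} unchanged.

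\subsection*{Step 1}
We show that the family is trivial away from the special fibers. Let $\xi$ be the meromorphic vector field on the total space defined by
\[
\xi(b)=1,\qquad \xi(j)=0,\qquad \xi(a_4x/a_6)=0 .
\]
These conditions are unaffected by rescaling $x$ and $y$. Let $p\in\Proj^1$ be a point that is not special. Near $p$ there is a local coordinate $T=T(t,b)$ in which $j$ equals
\[
T^n,\qquad 1728+T^n,\qquad T^{-n}\qquad\text{or}\qquad j(p)+T,
\]
the constant $j(p)$ being taken at $b=0$. Moreover $a_6/a_4$ is $T^m$ times a unit. Rescaling by means of a square root of this unit, we arrange that $a_6/a_4=T^m$. Since $a_4^3/a_6^2$ is a function of $j$, both $a_4$ and $a_6$ now depend on $T$ alone.

So near this fiber the Weierstrass models form a product family, as do their minimal resolutions, and $\xi$ is the field $\partial/\partial b$ of the product. In particular $\xi$ is holomorphic there, and its flow maps smooth fibers to smooth fibers by isomorphisms of elliptic curves.

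\subsection*{Step 2}
We localize the cup product. Take small disjoint closed discs $V_p$ about the special points of $X_0$. For small real $b$, a partition of unity gives diffeomorphisms $\psi_b:X_0\to X_b$, smooth in $b$ and with $\psi_0$ the identity, which agree with the flow of $\xi$ except over smaller discs inside the $V_p$. Let a dot denote the derivative at $b=0$ of the pullback by $\psi_b$.

The closed form $\dot\omega$ represents $\partial[\omega]$. Wherever $\psi_b$ is the flow of $\xi$, the form $\dot\omega$ has type $(2,0)$, and so $\dot\omega\wedge\dot\omega=0$. Hence
\[
\partial[\omega]\cdot\partial[\omega]=\sum_p M_p,\qquad M_p=\int_{\pi^{-1}(V_p)}\dot\omega\wedge\dot\omega .
\]
The set $\psi_b(\pi^{-1}(V_p))$ is the preimage of a disc and retracts onto one fiber, so $\omega$ has no periods on it. Therefore $\dot\omega$ is exact on $\pi^{-1}(V_p)$. By Stokes' theorem, $M_p$ is the integral of $\sigma\wedge\dot\omega$ over the boundary, where $d\sigma=\dot\omega$. We may use any primitive $\sigma$ of $\dot\omega$ on the boundary, since the product of a closed form and an exact form integrates to zero there.

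\subsection*{Step 3}
We compute $M_p$. Over $V_p$, write the period lattice of $dx/y$ as $f\,(\Z+\tau\Z)$, with $\tau$ holomorphic in $(t,b)$ and $\operatorname{Im}\tau>0$. If the fiber at $p$ is smooth, then $f$ is holomorphic. If it has type $\I_0^*$, then its position does not depend on $b$, and $f$ is $(t-p)^{-1/2}$ times a holomorphic function. Write the points of a smooth fiber as $f\,(u+\tau v)$ with $u,v\in\R/\Z$, and put
\[
P=\int_p^t f\,dt,\qquad Q=\int_p^t f\tau\,dt .
\]
Then
\[
\omega=f\,dt\wedge(du+\tau\,dv)=dP\wedge du+dQ\wedge dv .
\]
In the $\I_0^*$ case $f,P,Q,u,v$ all change sign around $p$, so the forms integrated below are single-valued.

The flow of $\xi$ preserves $\tau$, $u$ and $v$. On the boundary we may therefore take $\sigma=\dot P\,du+\dot Q\,dv$, and the relation $dQ=\tau\,dP$ gives $d\dot Q=\tau\,d\dot P$. Integrating along the fibers, and then by parts around the boundary of $V_p$, we find
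\[
M_p=\oint(\dot Q\,d\dot P-\dot P\,d\dot Q)=-2\oint\tau\dot P\,d\dot P=\oint\dot P^2\,\tau'\,dt .
\]
From $\dot\tau=0$ we get $\dot t=-\partial\tau/\tau'$, and so $\dot P=\partial P-f\,\partial\tau/\tau'$. For both types of fiber, $(\partial P)^2$ and $f\,\partial P$ are holomorphic on $V_p$. Thus
\[
M_p=2\pi i\,\res_{t=p}\ \frac{(f^2\,\partial\tau)^2}{f^2\,\tau'}\,dt .
\]

Finally, $a_4$ and $a_6$ are nonzero absolute constants times $f^{-4}E_4(\tau)$ and $f^{-6}E_6(\tau)$, where $E_4,E_6$ are the Eisenstein series, and $dj/j=-2\pi i\,(E_6/E_4)\,d\tau$. By \eqref{kappa}, the $1$-form $f^2\,d\tau$ in the variables $(t,b)$ is a nonzero absolute constant times $\kappa$. Summing over $p$ proves the proposition. \qed

\section{Discriminant $5$}

\subsection{Parametrization}

Consider
\[
y^2=x^3+a\,x^2+st^5x,\qquad a=1+t+rt^2 .
\]
There is a split $\I_{10}$ fiber at $t=0$, a $\III^*$ fiber at $t=\infty$, and a section of order $2$. The fiber components and sections are defined over $\Q(r,s)$. They span a lattice of signature $(1,17)$ whose discriminant group has order $10\cdot2/2^2=5$, with a generator of norm $-8/5\equiv2/5 \pmod 2$. This lattice is $L_5$, by \cite[Corollary 1.13.3]{Ni}. The polarization determines an equation of this shape up to scalings of $t$ and $x$, and these are fixed by the condition $a\equiv1+t \pmod{t^2}$. So the classifying map is generically injective, and the family is universal.

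\subsection{Equation}

Here
\[
\kappa_t=\frac{5+3t+rt^2}{3t\,(a^2-4st^5)} .
\]
At a root of the numerator we have $a=-2(t+2)$. With $u=1/t$, the denominator there equals $12t^6\big(u^3(2u+1)^2-s\big)$, and $5u^2+3u+r=0$. The two values of $u^3(2u+1)^2$ have sum $-(500r^2-225r+27)/5^5$ and product $r^3(4r-1)^2/5^5$. Corollary \ref{two} now gives the equation.

\begin{theorem}
The surface $Y_{-}(5)$ is birational over $\Q$ to
\[
z^2=3125s^2+(500r^2-225r+27)\,s+r^3(4r-1)^2 .
\]
\end{theorem}

Setting $r=-3g/2$ and $s=-h/2$, and multiplying the right side by $16$, gives the equation of \cite{EK}:
\[
z^2=2\,(6250h^2-4500g^2h-1350gh-108h-972g^5-324g^4-27g^3).
\]

\section{Discriminant $8$}

\subsection{Parametrization}

From now on we take the universal families from \cite{EK}. They have the form $y^2=x^3+ax^2+2bx+c$, for which \eqref{kappa} becomes
\[
\kappa=\frac23\cdot\frac{(4b^2-3ac)\,da+(9c-2ab)\,db+(a^2-6b)\,dc}{4a^2(ac-b^2)-36abc+32b^3+27c^2}.
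\]
For $D=8$, put $\alpha=(2r+1)t+r$. The family is $(a,b,c)=\big(t\alpha,\ rst^4(t+1),\ rs^2t^7\big)$.

\subsection{Equation}

We find $\kappa_t=2w/(3t^2\delta)$, where
\begin{align*}
w&=r(3s-4r-2)\,t^2+(1+2r-6r^2-6rs)\,t+5r,\\
\delta&=4\alpha^2(1-rt)-36rs\,\alpha\,t(t+1)+32r^2s\,t(t+1)^3+27rs^2t^3 .
\end{align*}
Their resultant is
\[
\Res_t(w,\delta)=r^4\big(27rs^2+18(2r^2+r-4)s+16(r+1)^3\big)^2\,\varphi_8,
\]
with $\varphi_8=16rs^2+(32r^2-40r-1)s+2(2r+1)^3$. Corollary \ref{two} gives the equation of \cite{EK}.

\begin{theorem}
The surface $Y_{-}(8)$ is birational over $\Q$ to $z^2=2\varphi_8$.
\end{theorem}

\section{Discriminant $12$}

\subsection{Parametrization}

The parameters are $e,f$. Put $u=t-1$, $F=f^2$ and $\alpha=1+Fu$. The family is $(a,b,c)=(t\alpha,\ et^3u,\ e^2t^5u^2)$.

\subsection{Equation}

We find $\kappa_t=2w/(3t^2u\delta)$, where
\begin{align*}
w&=(F^2-6e)\,t^2+(5F-3F^2+3e)\,t+2F(F-1),\\
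\delta&=4F\alpha^2+4et\,(8-9\alpha)+27e^2t^2u .
\end{align*}
Then $w(1)=3(F-e)$ and
\[
\Res_t(w,\delta)=4F(F-1)(F-e)\,(9eF+3e-8F^2)^2\,(F^3-F^2-18eF+27e^2+16e).
\]
Removing square factors from $12\,w(1)\Res_t(w,\delta)$ leaves the equation of \cite{EK}.

\begin{theorem}
The surface $Y_{-}(12)$ is birational over $\Q$ to
\[
z^2=(f^2-1)\,(f^6-f^4-18ef^2+27e^2+16e).
\]
\end{theorem}

\section{Discriminant $24$}

\subsection{Parametrization}

The parameters are $e,d$, where $e$ is called $a$ in \cite{EK}. Put
\[
u=t-1,\qquad F=d^2,\qquad m=(F-e+1)/2,\qquad \beta=1+mu,\qquad \gamma=1+Fu .
\]
The family is $(a,b,c)=(t^2,\ et^3u\beta,\ e^2t^5u^2\gamma)$.

\subsection{Equation}

Again $\kappa_t=2w/(3t^2u\delta)$, now with the cubic
\[
\delta=4(F-m^2)\,t+4e\,(t-9t\beta\gamma+8\beta^3)/u+27e^2t\gamma^2 .
\]
The quadratic $w$ has leading coefficient $-3emF$ and values
\[
w(0)=(m-1)\big(3e(1-F)+2(1-m)\big),\qquad w(1)=-(F-1)^2-4e(F+e).
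\]
With $n=F+2e-1$ and $\varphi_{24}=16eF^2-(8e^2+20e-1)F+(e-1)^3$, we have
\[
\Res_t(w,\delta)=\tfrac32\,e^2F\,(F-e-1)\,w(1)\,(n^3+n^2+n-3e)^2\,\varphi_{24}.
\]
Removing square factors from $24\,w(1)\Res_t(w,\delta)$ leaves the equation of \cite{EK}.

\begin{theorem}
The surface $Y_{-}(24)$ is birational over $\Q$ to
\[
z^2=(d^2-e-1)\,\big(16ed^4-(8e^2+20e-1)\,d^2+(e-1)^3\big).
\]
\end{theorem}

\end{document}
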